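# Deciding Graded Logic: Counting, Scaling, and the Two Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graded logics refine the exponential of linear logic into a family of modalities indexed by a preordered semiring. We ask when provability, or equivalently type inhabitation, is decidable. Ungraded multiplicative exponential linear logic was recently shown to be decidable. In contrast, we prove that two standard gradings are undecidable with graded implication as the only connective: exact usage, with grades $0,1,2$, and sensitivity, with grades $\frac12,1$ and unrestricted weakening. Both results apply to linear-base calculi, to graded-base calculi, and to the Mixed Graded/Linear logic of Vollmer, Marshall, Eades and Orchard.

We then give two dichotomies. Over a semiring of nonnegative rationals in the usual order, Mixed Graded/Linear logic is decidable exactly when no grade lies strictly between $0$ and $1$. Over a finite semiring, the graded base with additives is decidable exactly when $n\le 1$ for some natural number $n\ne1$. The second dichotomy also determines when the linear base has a computable translation into the graded base that preserves and reflects provability.

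## 1 Introduction

The structural rules of a logic largely determine how hard it is to find proofs. Propositional linear logic is undecidable [18], but becomes decidable with weakening [13] or contraction [15]. Its multiplicative exponential fragment is equivalent to reachability in branching vector addition systems [9], which Bizière, Leroux and Sutre have recently shown to be decidable [5].

Graded logics hand control of the structural rules to a semiring. Following Bounded Linear Logic [11], a formula $\Box_rA$ allows $A$ to be used in the amount $r$. Depending on the semiring, this is a number of uses, a security level, or a Lipschitz constant. Two styles have developed. A *linear base* adds these modalities to linear logic [6, 21], whereas a *graded base* puts a grade on every hypothesis [1, 2, 4, 22]. Vollmer, Marshall, Eades and Orchard connected the two in their Mixed Graded/Linear logic $\mathsf{mGL}$, and asked about their relative expressive power [25]. Liepelt, Marshall and Orchard have since given translations in both directions that preserve typing and reduction [17].

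We study the decision problem for these logics. It is also the basic question behind program synthesis from graded types, where grades are used to prune the search [12]. One might expect numerical budgets to make that search finite. We show instead that they can express arbitrary computation, by two different mechanisms:

- With exact usage, multiplying a context by $2$ tests a counter for zero (Theorem 10).
- With fractional grades, the unspent part of a budget stores a counter to unbounded precision. This works even though every hypothesis may be discarded (Theorem 11).

Matching decision procedures give a classification of the rational semirings (Theorem 19) and, in the presence of additives, of the finite semirings (Theorem 14). For the usual examples the outcome is as follows.

| Grades | Multiplicative graded base | Graded base with additives | $\mathsf{mGL}$ |
|---|---|---|---|
| Exact usage, intervals | undecidable | undecidable | undecidable |
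| Sensitivities | undecidable | undecidable | undecidable |
| Upper bounds $(\mathbb N,\le)$ | Ackermann-complete | Ackermann-complete | decidable |
| None-one-tons | decidable | undecidable | not settled here |
| Security levels | in EXPTIME | in EXPTIME | decidable, not primitive recursive |

These results also separate the two bases. Once translations must reflect provability, the linear base can be strictly more expressive than the graded base over the same semiring. We determine the finite semirings for which this happens (Theorem 20).

**Roadmap.** Section 2 defines the calculi and their normal terms. Section 3 proves the undecidability results, and Section 4 gives the decision procedures and dichotomies. Section 5 compares the two bases and discusses related and further work. The metatheory of Section 2 is proved in Appendix A.

## 2 Graded Logics: Proofs and Terms

**Definition 1 (Grades).** Grades come from a semiring $(R,1,*,0,+)$, not necessarily commutative, with a preorder $\le$ for which both operations are monotone. A natural number $n$ also denotes the *numeral* $1+\dots+1\in R$. A grade $r$ is *linear* if the only natural number $n$ with $n*r\le r$ is $n=1$.

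We read $r\le s$ as "usage $r$ is allowed by budget $s$". If $1$ is not linear then no grade is, since $n\le1$ implies $n*r\le r$.

**Example 2.**

- *Exact usage* is $(\mathbb N,=)$. Here $2$ is linear, as it is among intervals of naturals ordered by inclusion.
- *None-one-tons* is $\{0,1,\omega\}$, where $1+1=\omega$ and the strict inequalities are $0<\omega$ and $1<\omega$. Only $1$ is linear.
- *Sensitivities* are $[0,\infty]$ in the usual order, with $0*\infty=0$. *Upper bounds* form the subsemiring $(\mathbb N,\le)$.
- *Security levels* form a finite distributive lattice, with join as $+$ and meet as $*$. Here $0\le1$ and $2\le1$.

### 2.1 Sequent calculi

Both bases use the formulas
$$A,B,C::=p\mid I\mid A\otimes B\mid A\multimap B\mid\Box_rA\mid A\mathbin{\&}B\mid A\oplus B,$$
where $p$ ranges over infinitely many atoms. A formula is *multiplicative* if it avoids $\&$ and $\oplus$. We write $A\to_rB$ for $\Box_rA\multimap B$, and associate arrows to the right. A formula is *simple* if it is built from atoms using only the arrows $\to_r$.

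A *context* is a finite multiset of entries $r\odot A$. The context $r*\Gamma$ is obtained by multiplying every grade of $\Gamma$ on the left by $r$. We write $\Gamma\sqsubseteq\Gamma'$ if $\Gamma'$ arises from $\Gamma$ by finitely many steps of three kinds:

- *weakening* adds an entry $0\odot A$;
- *contraction* replaces $r\odot A,\ s\odot A$ by $(r+s)\odot A$;
- *approximation* replaces $r\odot A$ by $s\odot A$, where $r\le s$.

**Definition 3 (Graded base).** Let $E$ be a submonoid of $(R,1,*)$. The calculus $\mathsf G(R,E)$ has the following rules, with $e$ ranging over $E$.

$$\frac{}{1\odot A\vdash A}\qquad\frac{\Gamma\vdash A\quad\Delta,r\odot A\vdash C}{\Delta,r*\Gamma\vdash C}\ \text{cut}\qquad\frac{\Gamma\vdash C\quad\Gamma\sqsubseteq\Gamma'}{\Gamma'\vdash C}$$

$$\frac{}{\vdash I}\qquad\frac{\Delta\vdash C}{\Delta,e\odot I\vdash C}\qquad\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}\qquad\frac{\Delta,e\odot A,e\odot B\vdash C}{\Delta,e\odot(A\otimes B)\vdash C}$$

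$$\frac{\Gamma,1\odot A\vdash B}{\Gamma\vdash A\multimap B}\qquad\frac{\Gamma\vdash A\quad\Delta,e\odot B\vdash C}{\Delta,e*\Gamma,e\odot(A\multimap B)\vdash C}\qquad\frac{\Gamma\vdash A}{r*\Gamma\vdash\Box_rA}\qquad\frac{\Delta,(e*r)\odot A\vdash C}{\Delta,e\odot\Box_rA\vdash C}$$

$$\frac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\mathbin\&B}\quad\frac{\Delta,e\odot A_i\vdash C}{\Delta,e\odot(A_1\mathbin\&A_2)\vdash C}\quad\frac{\Gamma\vdash A_i}{\Gamma\vdash A_1\oplus A_2}\quad\frac{\Delta,e\odot A\vdash C\quad\Delta,e\odot B\vdash C}{\Delta,e\odot(A\oplus B)\vdash C}$$

We write $\mathsf G(R)$ for $\mathsf G(R,\{1\})$. This is the graded base of the table above. Larger choices of $E$ cover systems that allow pattern matching at other grades, as Fuzz [22] and the graded tensor of [25] do.

**Definition 4 (Linear base).** The calculus $\mathsf L(R)$ has the usual rules of intuitionistic linear logic for $I,\otimes,\multimap,\&,\oplus$, on sequents $\Sigma\vdash C$ with $\Sigma$ a multiset of formulas. Write $\Box\Gamma$ for the result of replacing each entry $r\odot A$ by $\Box_rA$. The remaining rules are dereliction, the structural rule, and promotion:
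$$\frac{\Sigma,A\vdash C}{\Sigma,\Box_1A\vdash C}\qquad\frac{\Sigma,\Box\Gamma\vdash C\quad\Gamma\sqsubseteq\Gamma'}{\Sigma,\Box\Gamma'\vdash C}\qquad\frac{\Box\Gamma\vdash A}{\Box(r*\Gamma)\vdash\Box_rA}.$$

The logic $\mathsf{mGL}$ of [25], to which we add atoms, has two sorts of formulas:
$$X::=J\mid X\boxtimes Y\mid\mathsf{Lin}\,A,\qquad A::=p\mid I\mid A\otimes B\mid A\multimap B\mid\mathsf{Grd}_rX.$$
Its judgments are graded, $\Delta\vdash X$, or mixed, $\Delta;\Sigma\vdash A$. Entries $r\odot X$ of $\Delta$ obey the identity, cut and structural rules of Definition 3. The connectives $J,\boxtimes$ have the rules for $I,\otimes$ with $E=R$, and the linear connectives have their usual rules. The modal rules are
$$\frac{\Delta;\emptyset\vdash A}{\Delta\vdash\mathsf{Lin}\,A}\quad\frac{\Delta;A,\Sigma\vdash B}{\Delta,1\odot\mathsf{Lin}\,A;\Sigma\vdash B}\quad\frac{\Delta\vdash X}{r*\Delta;\emptyset\vdash\mathsf{Grd}_rX}\quad\frac{\Delta,r\odot X;\Sigma\vdash B}{\Delta;\mathsf{Grd}_rX,\Sigma\vdash B}.$$
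One reads $\Box_rA$ as $\mathsf{Grd}_r(\mathsf{Lin}\,A)$. By provability in $\mathsf{mGL}$ we mean derivability of mixed sequents. In each calculus hypotheses can be moved into the conclusion, so it suffices to consider empty contexts.

### 2.2 Metatheory

**Theorem 5 (Cut elimination).** Every derivable sequent of $\mathsf G(R,E)$ has a cut-free derivation, and hence one that uses only its subformulas.

*Proof.* By a phase-semantic argument; see Appendices A.1 and A.2. ∎

Linearity can be recorded by pairing grades with none-one-tons, as in [17]. We use the subsemiring
$$R^+=\{\bar0,\bar1\}\cup(R\times\{\omega\})\ \subseteq\ R\times\{0,1,\omega\},$$
with the product order, where $\bar0=(0,0)$ and $\bar1=(1,1)$. We identify $r\in R$ with $(r,\omega)$. Thus $R^+$ is $R$ with a new zero $\bar0\le0$ and a new unit $\bar1\le1$. The new unit is always linear.

**Lemma 6 (Change of base).** A formula with grades in $R$ is provable in $\mathsf L(R)$ iff it is provable in $\mathsf G(R^+)$. In that case it is provable in $\mathsf G(R)$.

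**Lemma 7.** There is a computable map $A\mapsto A^\dagger$ from the linear formulas of $\mathsf{mGL}$ onto the multiplicative formulas, such that $A$ is provable in $\mathsf{mGL}$ iff $A^\dagger$ is provable in $\mathsf L(R)$. It undoes the reading of $\Box_r$ as $\mathsf{Grd}_r\mathsf{Lin}$.

*Proof.* Both lemmas follow by translating derivations; see Appendices A.3 and A.4. ∎

Our reductions are easiest to describe with terms. Call a formula *negative* if it is built from atoms by $\to_r$, $\multimap$ and $\&$. Regard it as a type of the $\lambda$-calculus with pairs, counting $\multimap$ as $\to_1$.

**Definition 8 (Well-graded terms).** A *neutral* term is a variable, a projection of a neutral term, or a neutral term applied to a normal term. A *normal* term is a neutral term of atomic type, an abstraction of a normal term, or a pair of normal terms. A *slice* of a term is obtained by keeping just one component of each pair.

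The *weight* of an occurrence in a slice $s$ is the product, outermost first, of the grades of the applications in whose argument it lies. Let $\mathrm{use}_x(s)$ be the sum of the weights of the free occurrences of $x$. A term is *well graded* if, for every subterm $\lambda x.t:A\to_rB$ and every slice $s$ of $t$, we have $\mathrm{use}_x(s)\le r$.

A term without pairs is its own only slice. For example, if $f:p\to_3p$ then $\mathrm{use}_x(f(fx))=9$ and $\mathrm{use}_f(f(fx))=4$.

**Lemma 9 (Normal inhabitants).**

1. A negative formula provable in $\mathsf G(R,R)$ has a closed well-graded normal term.
2. A simple formula with a closed well-graded normal term is provable in $\mathsf L(R)$.

*Proof.* By normalisation by evaluation; see Appendix A.5. ∎

Hence $\mathsf{mGL}$, $\mathsf L(R)$ and all the calculi $\mathsf G(R,E)$ prove the same simple formulas, namely those with such a term. We call these formulas *inhabited*.

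## 3 Undecidability

A *counter machine* has finitely many states, including $q_0$ and $q_f$, and $d$ counters over $\mathbb N$. Its instructions have the form $(q,\mathit{op},i,q')$, where $\mathit{op}$ increments, decrements, or zero-tests counter $i$. A decrement is blocked at zero, and a zero test is blocked elsewhere. The machine *accepts* if some run leads from $(q_0,\mathbf0)$ to $(q_f,\mathbf0)$.

Acceptance is $\Sigma^0_1$-complete for $d=2$ [19]. With $d$ part of the input, it is Ackermann-hard for machines without zero tests [8, 16]. It is also Ackermann-hard for *lossy* runs, in which counters may decrease spontaneously [23].

In each reduction the instructions become hypotheses, which we call *constants* to distinguish them from the variables that represent counters.

### 3.1 Exact usage

A variable with budget $1$ cannot be used inside an argument of grade $2$, while a variable with budget $2$ can be used there exactly once. So we can test one counter for zero by giving the other counters budget $2$ and then entering such an argument. The instructions must be reusable without limit. We arrange this by placing the whole computation in an argument of grade $0$.

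**Theorem 10.** If some numeral $k\ge2$ is linear in $R$, then inhabitation is undecidable for simple formulas with grades in $\{0,1,k\}$. In particular, this holds for exact usage and for intervals, with $k=2$.

*Proof.* Given a machine, take atoms $q_b$ and $c_{i,b}$ for each state $q$, counter $i$ and *phase* $b\in\{0,1\}$. For each $b$, take a constant $\mathsf{halt}:(q_f)_b$. For each instruction $(q,\mathit{op},i,q')$ and each $b$, take the constants below, where $z$ is an atom private to that instruction and phase.

$$\begin{array}{lll}
\text{increment}&\mathsf{inc}:&(c_{i,b}\to_1q'_b)\to_1q_b\\[2pt]
\text{decrement}&\mathsf{dec}:&c_{i,b}\to_1q'_b\to_1q_b\\[2pt]
\text{zero test}&\mathsf{enter}:&z\to_1q_b\\
&\mathsf{move}_j:&c_{j,b}\to_1(c_{j,1-b}\to_kz)\to_1z\qquad(j\ne i)\\
&\mathsf{exit}:&q'_{1-b}\to_kz
\end{array}$$

Let $P_1,\dots,P_l$ be the types of the constants and let $g$ be a fresh atom. We claim that the machine accepts iff
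$$P_1\to_0\cdots\to_0P_l\to_0((q_0)_0\to_0g)\to_1g\tag{1}$$
is inhabited.

A closed normal term of type (1) applies its last variable to a term $t:(q_0)_0$ built from the constants. Each constant then has usage $0$, however often it occurs. So (1) is inhabited iff there is a well-graded such $t$.

No constant returns a counter atom, so every term of type $c_{i,b}$ is a variable. Therefore $t$ is a chain of constants ending in $\mathsf{halt}$, and it follows a path of instructions from $q_0$ to $q_f$. Define the *epoch* of a position to be the number of $\mathsf{exit}$ arguments containing it. The phase is the parity of the epoch. If a variable is bound in epoch $h$, then an occurrence of it in epoch $h'$ contributes $k^{h'-h}$ to its usage.

Suppose $t$ is well graded. There are two kinds of bound variable.

- A variable bound by $\mathsf{inc}$ in epoch $h$ has usage $N=\sum k^{h'-h}$, summed over its occurrences, and $N\le1$. Since $1$ is linear, the natural number $N$ is $1$. So the variable occurs exactly once, in epoch $h$.
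- A variable bound by $\mathsf{move}_j$ in epoch $h$ has a type of the opposite phase, so it occurs only in epochs $h'>h$. Its usage is $N*k\le k$, where $N=\sum k^{h'-h-1}$. Again $N=1$. So the variable occurs exactly once, in epoch $h+1$.

At each point of the chain, let the value of counter $i$ be the number of variables of type $c_{i,0}$ or $c_{i,1}$ that are free in the remaining subterm. All values are zero at both ends of the chain. Since each variable occurs once, $\mathsf{inc}$ adds one to its counter, $\mathsf{dec}$ subtracts one, and the other constants change nothing.

Now consider the argument of the $\mathsf{exit}$ that ends epoch $h$, for a test of counter $i$. A counter variable free there is bound in an epoch at most $h$ and occurs in a later one. It must therefore have been bound by a $\mathsf{move}_j$ in epoch $h$. All moves in epoch $h$ belong to this test, so $j\ne i$. Hence counter $i$ is zero, and the chain describes an accepting run.

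Conversely, follow an accepting run, keeping one unused variable for each unit of each counter. At a zero test, apply $\mathsf{move}$ once to each of these variables before exiting. Every variable bound by $\mathsf{inc}$ then has usage $1$, and every variable bound by $\mathsf{move}$ has usage $k$. The term is well graded. ∎

### 3.2 Sensitivity

With weakening, variables may be left unused, and the preceding encoding simulates only lossy runs. We need a different representation of counters.

We store the value $n$ in two variables whose remaining budgets are $T\varepsilon^n$ and $T(1-\varepsilon^n)$. A subterm reads the value by guessing $m$ and spending $T\varepsilon^m$ and $T(1-\varepsilon^m)$. Any wrong guess overdraws one of the two budgets. The right guess exhausts both, so nothing is left over to disturb later steps. The same subterm writes the next value into two fresh variables.

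**Theorem 11.** Let $R$ be a subsemiring of $[0,\infty]$, in the usual order, that contains a rational $\varepsilon$ with $0<\varepsilon<1$. Then inhabitation is undecidable for simple formulas over a fixed finite set of positive rational grades. If $\frac12\in R$, the grades $\frac12$ and $1$ suffice.

*Proof.* Choose positive rationals $T,c\in R$ with $c=T(1-\varepsilon)$. In general, let $T$ be the denominator of $\varepsilon$, so that $T$ and $c$ are integers. For $\varepsilon=\frac12$, take $T=1$ and $c=\frac12$.

Given a two-counter machine, take atoms $u_{i,b},v_{i,b}$ for $i\in\{1,2\}$ and $b\in\{0,1\}$. Take an atom $q_\beta$ for each state $q$ and each pair of phases $\beta\in\{0,1\}^2$.

Fix an instruction $(q,\mathit{op},i,q')$ and a pair $\beta$. Let $\beta'$ be $\beta$ with bit $i$ flipped. Abbreviate $u_{i,\beta_i},v_{i,\beta_i}$ to $u,v$, and $u_{i,\beta'_i},v_{i,\beta'_i}$ to $u',v'$. Set $(a,a')=(0,1)$ for an increment, $(1,0)$ for a decrement, and $(0,0)$ for a zero test. With private atoms $z,w$, take the constants

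$$\begin{array}{ll}
\mathsf{open}:&(u'\to_Tv'\to_Tz)\to_1q_\beta\\
\mathsf{fork}:&w\to_1q'_{\beta'}\to_1z\\
\mathsf{loop}:&v\to_cu'\to_cw\to_\varepsilon w\qquad\text{(omitted for a zero test)}\\
\mathsf{end}:&u\to_{T\varepsilon^a}v\to_{T(1-\varepsilon^a)}u'\to_{T(1-\varepsilon^{a'})}v'\to_{T\varepsilon^{a'}}w.
\end{array}$$

In $\mathsf{end}$, arguments of grade $0$ are omitted. Finally, with fresh atoms $s$ and $g$, take
$$\mathsf{start}:(u_{1,0}\to_Tu_{2,0}\to_T(q_0)_{00})\to_1s,\qquad\mathsf{halt}_\beta:u_{1,\beta_1}\to_Tu_{2,\beta_2}\to_T(q_f)_\beta.$$
Let $P_1,\dots,P_l$ be the types of all the constants. We claim that the machine accepts iff
$$P_1\to_1\cdots\to_1P_l\to_1(s\to_\varepsilon s)\to_T(s\to_cg)\to_1g\tag{2}$$
is inhabited. The only grades in (2) are $1,\varepsilon,c,T$ and $T\varepsilon$.

*The constants can be used without limit.* Let $f$ and $h$ be the last two variables of a closed normal term of type (2). Its body is $h(f^Nt)$, where $t:s$ is built from the constants alone. The usage of $h$ is $1$, and that of $f$ is
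$$c(1+\varepsilon+\dots+\varepsilon^{N-1})=T(1-\varepsilon^N)\le T.$$
A constant $x$ has usage $c\,\varepsilon^N\,\mathrm{use}_x(t)$, which is at most $1$ for large $N$. So (2) is inhabited iff there is a well-graded such $t$.

*Shape of terms.* The term $t$ is $\mathsf{start}(\lambda x_1x_2.\,t_0)$. Every term of a state type, including $t_0$, is either an application of $\mathsf{halt}_\beta$ or has the form
$$\mathsf{open}(\lambda xy.\ \mathsf{fork}\ \sigma\ t').$$
Here $t'$ again has a state type. The *side term* $\sigma:w$ consists of $j\ge0$ nested applications of $\mathsf{loop}$, followed by $\mathsf{end}$. All arguments of types $u,v,u',v'$ are variables.

Put $m=j+a$ and $m'=j+a'$. The pairs $(m,m')$ that can arise are exactly the old and new counter values allowed by the instruction. Summing a geometric series, the total weights in $\sigma$ of the variables of types $u,v,u',v'$ are, respectively,
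$$T\varepsilon^m,\qquad T(1-\varepsilon^m),\qquad T(1-\varepsilon^{m'}),\qquad T\varepsilon^{m'}.\tag{3}$$
The chain of $\mathsf{open}$ and $\mathsf{fork}$ uses only applications of grade $1$. Thus (3) is also what $\sigma$ contributes to usages measured from the binders.

*Terms give runs.* At each state on the chain, define the *balance* of an atom $u_{i,b}$ or $v_{i,b}$. It is the total budget of the variables of that type bound so far, minus their total weight in the side terms so far. If $t$ is well graded, all balances are nonnegative.

We construct a run along the chain, maintaining the following invariant. If counter $i$ has value $n$ and phase $b$, then the balances of $u_{i,b},v_{i,b},u_{i,1-b},v_{i,1-b}$ are
$$T\varepsilon^n,\qquad T(1-\varepsilon^n),\qquad0,\qquad0.$$
This holds initially with $n=0$. By (3), a step on counter $i$ changes these balances to
$$T(\varepsilon^n-\varepsilon^m),\qquad T(\varepsilon^m-\varepsilon^n),\qquad T\varepsilon^{m'},\qquad T(1-\varepsilon^{m'}).$$
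The first two are both nonnegative, so $m=n$. The instruction is therefore enabled, and the invariant holds for the value $m'$ in the opposite phase. The other counter is unaffected. At the end, $\mathsf{halt}_\beta$ spends $T$ from a balance of $T\varepsilon^n$ for each counter, which forces $n=0$. So the run accepts.

*Runs give terms.* Follow an accepting run, choosing each side term to match the old and new counter values. Always use the most recently bound variable of the required type. Consider variables $x:u'$ and $y:v'$ bound at a step that writes the value $n$. That step uses them with weights $T(1-\varepsilon^n)$ and $T\varepsilon^n$. The next step on that counter, or $\mathsf{halt}_\beta$, uses them with weights $T\varepsilon^n$ and $T(1-\varepsilon^n)$. They occur nowhere else, so each has usage $T$. The two initial variables also have usage $T$, and the term is well graded. ∎

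### 3.3 Additive pairs

When $\&$ is available, linearity of $1$ suffices. We adapt the forking zero test of Lincoln et al. [18], in an implicational form like that of [14].

**Theorem 12.**

1. If $1$ is linear in $R$, then provability in $\mathsf G(R,E)$ is $\Sigma^0_1$-hard.
2. For every $R$, provability is $\Sigma^0_1$-hard in $\mathsf L(R)$ and Ackermann-hard in $\mathsf{mGL}$.

*Proof.* (1) Fix a grade $\zeta$ with $\zeta*n\le\zeta$ for all numerals $n$, for instance $\zeta=0$. Use the states as atoms, together with atoms $c_i,z_i,g$. Represent increments, decrements and zero tests by
$$(c_i\multimap q')\multimap q,\qquad c_i\multimap q'\multimap q,\qquad(q'\mathbin\&z_i)\multimap q.$$
Add the formulas $q_f$ and $z_i$, the formulas $c_j\multimap z_i\multimap z_i$ for $j\ne i$, and an idle step $p\multimap p$ for each atom $p$ that is a state or some $z_i$. Let $P$ be the $\&$-conjunction of all of these, and consider
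$$P\to_\zeta(q_0\to_\zeta g)\multimap g.\tag{4}$$

Suppose (4) is provable. Lemma 9 gives a well-graded normal term of type $q_0$ built from the components of $P$. All applications within it have grade $1$. Since $1$ is linear, each counter variable occurs exactly once in every slice of its scope. So the two components of any pair have the same free counter variables, and a variable passed as a first argument is not free in the second.

For a subterm $t$, let $\mathbf m(t)$ count its free variables of each type $c_i$. Induction on $t$ now shows that $t:z_i$ implies $\mathbf m(t)_i=0$, and that $t:q$ implies that $(q,\mathbf m(t))$ reaches $(q_f,\mathbf0)$. Thus the machine accepts.

Conversely, let $\Gamma_{N,\mathbf m}$ consist of $N$ copies of $1\odot P$ and $\mathbf m_i$ copies of each $1\odot c_i$. If $\mathbf m_i=0$, then $\Gamma_{N,\mathbf m}\vdash z_i$ is derivable for all large $N$, with idle steps consuming spare copies of $P$. By induction on runs, if $(q,\mathbf m)$ reaches $(q_f,\mathbf0)$ then $\Gamma_{N,\mathbf m}\vdash q$ is derivable for all large $N$. For an accepting machine, contraction gives $N\odot P\vdash q_0$. The right rule for $\Box_\zeta$ and approximation give $\zeta\odot P\vdash\Box_\zeta q_0$, and (4) follows.

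(2) Apply this reduction over $R^+$, taking for $\zeta$ the old zero $0\in R$, and use Lemma 6. For a machine without zero tests, give each component of $P$ its own hypothesis of grade $\zeta$. The same argument applies and the formula is multiplicative, so Lemma 7 gives the claim for $\mathsf{mGL}$. ∎

## 4 Decidability

### 4.1 Finite semirings

Let $R$ be finite, and let $\Phi$ be the set of subformulas of the formula to be decided. Contexts over $\Phi$ are vectors in $\mathbb N^{R\times\Phi}$. By Theorem 5 we need only the cut-free rules over $\Phi$, and we take structural steps one at a time. Recall that the *semilinear* sets of vectors are exactly those definable in Presburger arithmetic.

**Lemma 13.** Let $D$ be finite and $n\ne1$. If $U\subseteq\mathbb N^D$ is closed under replacing $n$ copies of any element of $D$ by one copy, then $U$ is semilinear.

*Proof.* For $n=0$, the set $U$ is upward closed, so it has a finite basis by Dickson's lemma. For $n\ge2$, put $x\preceq y$ if $x=y$, or if $1\le x\le y$ and $x\equiv y\pmod{n-1}$. This is a well-quasi-order on $\mathbb N$, and so, componentwise, on $\mathbb N^D$. The complement of $U$ is $\preceq$-upward closed. It is therefore a finite union of sets $\{y:x\preceq y\}$, each of which is semilinear. ∎

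**Theorem 14 (Finite dichotomy).** For finite $R$, provability in $\mathsf G(R,E)$ is decidable iff $1$ is not linear. Moreover:

1. if $0\le1$, it is decidable in Ackermannian time, even with $R$ part of the input;
2. if $0\le1$ and $2\le1$, it is in EXPTIME.

*Proof.* If $1$ is linear, use Theorem 12. Otherwise $n\le1$ for some $n\ne1$, and the structural rule replaces $n$ copies of any entry by one. By Lemma 13, the set $\{\Gamma:\Gamma\vdash C\text{ is derivable}\}$ is semilinear for each $C\in\Phi$.

So a formula is unprovable iff it is excluded by some family of semilinear sets closed under the rules. Each rule is Presburger-definable, so closure is decidable. We search for such a family and for a derivation in parallel.

(1) Keep a list of derivable sequents, initially empty. Call a sequent *covered* if it arises from a listed one by adding entries. Covered sequents are derivable, since $0\le r$ for all $r$. While some rule instance has covered premises and an uncovered conclusion, append its conclusion to the list.

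If listed contexts have at most $N$ entries, it suffices to inspect conclusions with at most $2N+1$ entries. Indeed, we may delete any side entries that are not needed to cover the premises, and the conclusion stays uncovered. The list is thus a bad sequence in $\Phi\times\mathbb N^{R\times\Phi}$ whose sizes grow at most exponentially. Such sequences have length bounded by an Ackermannian function of the dimension and $|\Phi|$ [10]. On termination, the covered sequents are exactly the derivable ones.

(2) Duplicate entries can now be both added and removed. Reading the rules up to duplicates, compute their least fixed point on the exponentially many sequents without duplicates. ∎

Without additives we can also allow a linear unit. A *branching vector addition system with states* derives pairs $(q,v)$, with $v\in\mathbb N^d$, from finitely many initial pairs. It has finitely many rules, of the forms
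$$(q,v)\Rightarrow(q',v+a)\quad\text{if }v+a\ge\mathbf0,\qquad\quad(q_1,v_1),(q_2,v_2)\Rightarrow(q,v_1+v_2),$$
where $a\in\mathbb Z^d$ is fixed by the rule.

**Theorem 15 (Bizière, Leroux and Sutre [5]).** It is decidable whether such a system derives a given pair.

The theorem is stated without states in [5]. States are encoded by extra coordinates, after inserting intermediate states so that the target of each rule differs from its sources. Loops can add or subtract the periods of a linear set. Hence we may also allow semilinear sets of initial vectors, rules that add a vector from a semilinear subset of $\mathbb N^d$, and semilinear targets.

Scaling a context is not an operation of these systems. The next proof removes it by guessing a semilinear description of its results.

**Theorem 16.** Let $R$ be finite.

1. If no grade other than $1$ is linear, then provability of multiplicative formulas in $\mathsf G(R,E)$ is decidable.
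2. If $1$ is not linear, then provability in $\mathsf{mGL}$ is decidable.

Both procedures are uniform in $R$.

*Proof.* (1) Let $V=(V_{r,A})$ be a family of semilinear sets of contexts over $\Phi$, indexed by grades $r\ne1$ and formulas $A\in\Phi$. Define a calculus $\mathsf K(V)$ from the cut-free rules over $\Phi$. Keep the right rule for $\Box$ and the left rule for $\multimap$ only when their scalar is $1$. For scalars $r\ne1$, replace them by
$$\frac{\Theta\in V_{r,A}}{\Theta\vdash\Box_rA}\qquad\qquad\frac{\Theta\in V_{r,A}\qquad\Delta,r\odot B\vdash C}{\Delta,\Theta,r\odot(A\multimap B)\vdash C}\quad(r\in E).$$

Each rule of $\mathsf K(V)$ removes fixed entries from its premises, adds the remaining contexts, and adds a vector from a semilinear set. So $\mathsf K(V)$ is simulated by a branching system whose states include $\Phi$. By Theorem 15, we can decide whether it derives $\Gamma\vdash A$ for some $\Gamma$ in a given semilinear set.

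Call $V$ *inductive* if, whenever $\mathsf K(V)$ derives $\Gamma\vdash A$, we have $r*\Gamma\in V_{r,A}$ for all $r\ne1$. This property is decidable, because $\{\Gamma:r*\Gamma\notin V_{r,A}\}$ is effectively semilinear. If $V$ is inductive, induction on cut-free derivations shows that $\mathsf K(V)$ derives every derivable sequent over $\Phi$. Thus an inductive $V$ for which $\mathsf K(V)$ does not prove our formula is a checkable certificate of unprovability.

It remains to show that every unprovable formula has a certificate. Let $W_{r,A}$ consist of the contexts $\Theta$ over $\Phi$ whose grades all lie in $r*R$ and for which $\Theta\vdash\Box_rA$ is derivable in $\mathsf G(R,E)$. Since $r$ is not linear, $n*r\le r$ for some $n\ne1$. Then $n*t\le t$ for every $t\in r*R$. Lemma 13, with $D=(r*R)\times\Phi$, shows that $W_{r,A}$ is semilinear.

Every sequent derived by $\mathsf K(W)$ is derivable in $\mathsf G(R,E)$. This is immediate for the new axioms. For the other new rule, the left rule for $\multimap$, applied to $1\odot A\vdash A$ and the premise, gives
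$$\Delta,\ r\odot A,\ r\odot(A\multimap B)\vdash C.$$
Replace $r\odot A$ by $1\odot\Box_rA$ using the left rule for $\Box$, and cut against $\Theta\vdash\Box_rA$.

The right rule for $\Box$ now shows that $W$ is inductive. So $W$ is a certificate whenever the formula is unprovable, and we may search for proofs and certificates in parallel.

(2) If $n\le1$ in $R$ with $n\ne1$, then $n*t\le t$ in $R^+$ for every $t\ne\bar1$. Apply (1) to $R^+$, and use Lemmas 6 and 7. ∎

For semirings that count up to a threshold or modulo a period, this condition is exact, whatever the order.

**Corollary 17.** Let $R$ be finite, with every grade a numeral. The multiplicative fragment of $\mathsf G(R,E)$ is decidable iff no grade other than $1$ is linear.

*Proof.* The grade $0$ is never linear. Combine Theorems 10 and 16. ∎

### 4.2 Rational semirings

**Lemma 18 (Transfer).** Let $h:R_0\to S$ be a monotone semiring homomorphism, and let $1\in F\subseteq R_0$. Suppose that $h$ is injective on $F$, and that $h(s)\le h(r)$ implies $s\le r$ for all $s\in R_0$ and $r\in F$. Let $A$ have its grades in $F$, and suppose that $A$ is multiplicative or $R_0$ is totally ordered. Then $A$ is provable in $\mathsf G(R_0)$ iff $h(A)$ is provable in $\mathsf G(S)$.

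*Proof.* Applying $h$ to a derivation gives one direction. For the other, take a cut-free derivation of $h(A)$. We show that each of its sequents lifts to a derivable sequent over $R_0$, with each context grade $t$ replaced by some $s$ such that $h(s)\le t$.

For the structural steps and the right rule for $\Box$, perform the corresponding sums and products in $R_0$. Approximation needs no change. Where two premises share a context, take the larger lift of each entry. Finally, every entry consumed by a logical rule has grade $h(r)$ for some $r\in F$. Its lift $s$ satisfies $s\le r$, so we approximate it to $r$ and apply the same rule. ∎

Below, grades in the input are written as fractions or $\infty$, and are assumed to belong to $R$.

**Theorem 19 (Rational dichotomy).** Let $R$ be any subsemiring of $\mathbb Q_{\ge0}\cup\{\infty\}$.

1. If $R$ is ordered by equality, then $\mathsf{mGL}$ and $\mathsf G(R)$ are undecidable.
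2. If $R$ has the usual order and meets the open interval $(0,1)$, then both are undecidable.
3. If $R$ has the usual order and does not meet $(0,1)$, then $\mathsf{mGL}$ is decidable and $\mathsf G(R)$ is Ackermann-complete.

All the lower bounds hold for simple formulas.

*Proof.* Parts (1) and (2) are Theorems 10 and 11.

For (3), let $F$ consist of $1$ and the grades of the input. Let $K$ be its largest finite element, and let $R_0$ be the subsemiring it generates. Every nonzero element of $R_0$ is at least $1$. An element of $R_0\cap[0,K]$ is therefore a sum of at most $K$ nonzero products of generators. Each product has at most $\log_\mu K$ factors greater than $1$, where $\mu$ is the least finite generator greater than $1$, if there is one. So $R_0\cap[0,K]$ is finite and can be listed in primitive recursive time.

Identify all finite elements of $R_0$ greater than $K$. This is a congruence, since multiplication by a nonzero element never decreases a grade. The quotient $S$ is a finite ordered semiring with $0\le1$, computable from $F$. Lemma 18 applies both to the quotient map $R_0\to S$ and to the inclusion $R_0\to R$. Hence provability in $\mathsf G(R)$ reduces to provability in $\mathsf G(S)$, and Theorem 14(1) gives the Ackermannian upper bound.

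For multiplicative formulas, Lemma 18 also applies to the induced maps $R_0^+\to S^+$ and $R_0^+\to R^+$, with the set $F\cup\{\bar1\}$. By Lemmas 6 and 7, $\mathsf{mGL}$ over $R$ reduces to $\mathsf{mGL}$ over $S$, which Theorem 16 decides.

For the lower bound, read formula (1), with $k=2$, in the usual order. The argument of Theorem 10 now shows that each counter variable occurs *at most* once, and only in its prescribed epoch. An unused variable amounts to losing a unit of its counter, so a well-graded term describes a lossy accepting run. Conversely, a lossy accepting run gives a well-graded term if we leave the variables for lost units unused. Ackermann-hardness follows from [23]. ∎

## 5 Discussion

### 5.1 The expressive power of the two bases

By Lemma 6, the identity on formulas preserves provability from $\mathsf L(R)$ to $\mathsf G(R)$. It does not reflect it: $p\multimap\Box_1p$ is provable only in the graded base. A type system serves to reject programs as well as to accept them, so reflection matters. Call a map on formulas *faithful* if it preserves and reflects provability.

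**Theorem 20.**

1. For every $R$, there are faithful compositional translations from $\mathsf G(R)$ to $\mathsf L(R)$ and from $\mathsf L(R)$ to $\mathsf G(R^+)$.
2. For finite $R$, there is a computable faithful translation from $\mathsf L(R)$ to $\mathsf G(R,E)$ iff $1$ is linear in $R$.
3. For finite $R$ with $0\le1$ and $2\le1$, there is no primitive recursive faithful translation from $\mathsf{mGL}$ to $\mathsf G(R,E)$.

*Proof.* (1) The second translation is the identity, by Lemma 6. The first is a Girard-style translation, as in [17]. It commutes with atoms, $I$, $\&$ and $\Box_r$, and satisfies
$$(A\multimap B)^\circ=\Box_1A^\circ\multimap B^\circ,\qquad(A\star B)^\circ=\Box_1A^\circ\star\Box_1B^\circ\quad(\star\in\{\otimes,\oplus\}).$$
By induction, $\Gamma\vdash A$ in $\mathsf G(R)$ implies $\Box\Gamma^\circ\vdash A^\circ$ in $\mathsf L(R)$. All hypotheses are boxed, so promotion supplies the boxes needed by the right rules and by cut. For the left rule of $\multimap$, derive $\Box\Gamma^\circ,\Box_1(A\multimap B)^\circ\vdash B^\circ$, promote by $1$, and cut. The left rule for $\&$ is treated in the same way. Each remaining left rule needs at most its linear counterpart and a dereliction.

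Conversely, if $A^\circ$ is provable in $\mathsf L(R)$, then it is provable in $\mathsf G(R)$. There it is equivalent to $A$, because $\Box_1B$ is equivalent to $B$.

(2) Both logics are recursively enumerable, and $\mathsf L(R)$ is $\Sigma^0_1$-complete by Theorem 12. If $1$ is linear, then $\mathsf G(R,E)$ is $\Sigma^0_1$-complete too, so a many-one reduction exists. Otherwise $\mathsf G(R,E)$ is decidable by Theorem 14, so none exists.

(3) By Theorem 14(2), such a translation would make provability in $\mathsf{mGL}$ primitive recursive, contrary to Theorem 12. ∎

Over security levels, for example, the linear base is strictly more expressive, and no choice of encoding avoids this. Adjoining two grades removes the difference. The translation obtained in (2) for linear $1$ is only claimed to be computable, not compositional.

### 5.2 Related work

The closest undecidability result is Chaudhuri's [7], for multiplicative logic with one unrestricted and two incomparable linear subexponentials. It also uses promotion to test for zero. Theorem 10 needs no unrestricted modality, and carries out all its tests with one numeral. Theorem 11 contrasts with the decidability of full propositional affine logic [13, 15], since it needs only implication and halving. We know of no earlier undecidability theorem or decidability classification for propositional semiring-graded logics.

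The use of Dickson's lemma for weakening and contraction goes back to Kripke. Lemma 13 and Theorem 14 follow that tradition, in particular the treatment of knotted structural rules by van Alten [24]. Searching for semilinear invariants is Leroux's method for vector addition systems, also used in [5]. Reading multiplicative proofs as branching runs is due to de Groote, Guillaume and Salvati [9]. The recent result [5] is used only in Theorem 16 and its consequences.

Liepelt et al. [17] compare the two bases at the level of terms, reductions and equations, which we do not consider. The constructions in Theorem 20(1) are close to theirs. Parts (2) and (3) address the different question of whether *any* translation over the same semiring reflects provability.

For synthesis [12], Theorems 10 and 11 show that no procedure for exact usage or sensitivities can be both complete and terminating. They also rule out a computable bound on the size of the smallest inhabitant. Neither theorem concerns the checking of a given program.

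### 5.3 Further work

**Other finite semirings.** Without additives, our classification of finite semirings is incomplete. In particular, we do not settle $\mathsf{mGL}$ over none-one-tons. There $R^+$ has two linear grades, so Theorem 16 does not apply.

**First-order sensitivity.** Theorem 11 uses higher-order hypotheses to create fresh budgets. It would be useful to know whether synthesis is decidable when all the available components are first order.

## A Proofs of the Metatheory

### A.1 A resource semantics

Write $+$ for union of contexts, and extend $+$ and $r*{-}$ elementwise to sets of contexts. Call a closure operator $\mathrm{cl}$ on these sets *admissible* if closed sets are $\sqsubseteq$-upward closed and
$$\Delta+e*\mathrm{cl}(X)\subseteq\mathrm{cl}(\Delta+e*X)\qquad\text{for all }\Delta,X\text{ and }e\in E.\tag{5}$$
Given closed sets $[\![p]\!]$, define

$$\begin{aligned}
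[\![I]\!]&=\mathrm{cl}\{\emptyset\},&[\![A\otimes B]\!]&=\mathrm{cl}([\![A]\!]+[\![B]\!]),\\
[\![\Box_rA]\!]&=\mathrm{cl}(r*[\![A]\!]),&[\![A\multimap B]\!]&=\{\Theta:\Theta+[\![A]\!]\subseteq[\![B]\!]\},\\
[\![A\mathbin\&B]\!]&=[\![A]\!]\cap[\![B]\!],&[\![A\oplus B]\!]&=\mathrm{cl}([\![A]\!]\cup[\![B]\!]).
\end{aligned}$$

All these sets are closed; for $\multimap$, use (5) with $e=1$. For $\Gamma=(r_i\odot A_i)_i$, put $[\![\Gamma]\!]=\sum_ir_i*[\![A_i]\!]$, without taking a closure.

*If $\Gamma\vdash C$ is derivable in $\mathsf G(R,E)$, then $[\![\Gamma]\!]\subseteq[\![C]\!]$.* We argue by induction on the derivation.

- Identity, cut and the right rules follow from the definitions and the equality $[\![r*\Gamma]\!]=r*[\![\Gamma]\!]$.
- The structural steps follow from upward closure. For every $\Theta$ we have $\emptyset\sqsubseteq0*\Theta$ and $r*\Theta+s*\Theta\sqsubseteq(r+s)*\Theta$, and also $r*\Theta\sqsubseteq s*\Theta$ when $r\le s$.
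- The left rules for $I,\otimes,\Box,\oplus$ follow from (5), and the left rule for $\&$ is an inclusion.
- The left rule for $\multimap$ follows from $e*[\![A]\!]+e*[\![A\multimap B]\!]\subseteq e*[\![B]\!]$.

### A.2 Proof of Theorem 5

We follow Okada's method [20]. Write $\vdash_0$ for cut-free derivability. Let the closed sets be the intersections of sets of the form
$$\{\Theta:\Delta,e*\Theta\vdash_0C\}\qquad(e\in E).$$
They are upward closed by the structural rule. The preimage of such a set under $\Theta\mapsto\Delta'+e'*\Theta$ is again of this form, since $E$ is a monoid. This gives (5).

Put $[\![p]\!]=\{\Theta:\Theta\vdash_0p\}$. We claim, by induction on $A$, that
$$1\odot A\in[\![A]\!]\subseteq\{\Theta:\Theta\vdash_0A\}.$$
The set on the right is closed. So the inclusion follows from the right rules and the induction hypothesis, using $1\odot B\in[\![B]\!]$ when $A=B\multimap C$.

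For the membership, the left rules give

- $1\odot I\in\mathrm{cl}\{\emptyset\}$ and $1\odot\Box_rB\in\mathrm{cl}\{r\odot B\}$;
- $1\odot(B\otimes C)\in\mathrm{cl}\{1\odot B+1\odot C\}$;
- $1\odot(B\oplus C)\in\mathrm{cl}\{1\odot B,\ 1\odot C\}$;
- $1\odot(B_1\mathbin\&B_2)\in\mathrm{cl}\{1\odot B_i\}$ for both $i$;
- $\Theta+1\odot(B\multimap C)\in\mathrm{cl}\{1\odot C\}$ whenever $\Theta\vdash_0B$.

With the induction hypothesis, these prove the claim. Hence $\Gamma\in[\![\Gamma]\!]$ for every context. If $\Gamma\vdash C$ is derivable, then A.1 gives $\Gamma\in[\![C]\!]$, and so $\Gamma\vdash_0C$. ∎

### A.3 Proof of Lemma 6

Translate each hypothesis $A$ of $\mathsf L(R)$ to $\bar1\odot A$. In $\mathsf G(R^+)$ the entries $\bar1\odot\Box_rA$ and $r\odot A$ are interchangeable, by the left rule for $\Box$ and by cut against $r\odot A\vdash\Box_rA$. Dereliction then follows from $\bar1\le1$, and weakening from $\bar0\le0$. The other rules translate directly.

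Conversely, take a cut-free derivation in $\mathsf G(R^+)$. All its modalities have grades in $R$. Delete each entry $\bar0\odot A$, translate $\bar1\odot A$ to $A$, and translate $r\odot A$ to $\Box_rA$ for $r\in R$.

- Weakening, and contraction with a summand $\bar0$, become trivial. Any other contraction becomes a contraction in $\mathsf L(R)$, after derelicting summands of grade $\bar1$.
- Approximation from $\bar0$, $\bar1$ or $s\in R$ to $r\in R$ becomes weakening, dereliction or nothing, respectively, followed by approximation in $R$. All other approximations are trivial.
- The right rule for $\Box_r$ becomes dereliction of the entries of grade $\bar1$, followed by promotion. Here $r*\bar1=r*1$ and $r*\bar0=\bar0$.
- The left rule for $\Box$ becomes trivial. Identity and the other logical rules become their linear counterparts.

If the formula is multiplicative, the resulting derivation uses no additives. Finally, the projection $R^+\to R$ is a monotone homomorphism, so it maps derivations in $\mathsf G(R^+)$ to derivations in $\mathsf G(R)$. ∎

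### A.4 Proof of Lemma 7

Let $\dagger$ commute with atoms, $I$, $\otimes$ and $\multimap$. Put $(\mathsf{Grd}_rX)^\dagger=X^r$, where
$$J^r=I,\qquad(X\boxtimes Y)^r=X^r\otimes Y^r,\qquad(\mathsf{Lin}\,A)^r=\Box_rA^\dagger.$$
For $\Delta=(r_i\odot X_i)_i$, let $\Delta^s=(X_i^{s*r_i})_i$. By invertibility of the left rules for $I$ and $\otimes$, we may treat each hypothesis $X^r$ as a multiset of formulas boxed at grade $r$.

By simultaneous induction on derivations in $\mathsf{mGL}$:

- $\Delta\vdash X$ implies $\Delta^s\vdash X^s$ in $\mathsf L(R)$, for every $s$;
- $\Delta;\Sigma\vdash A$ implies $\Delta^1,\Sigma^\dagger\vdash A^\dagger$ in $\mathsf L(R)$.

The right and left rules for $\mathsf{Lin}$ become promotion by $s$ and dereliction. The right rule for $\mathsf{Grd}_r$ uses the first claim at $r$, and its left rule becomes trivial. A cut at grade $r$ uses the first claim at $s*r$ for a graded conclusion, and at $r$ for a mixed one. Structural steps are applied to each boxed factor, and the remaining rules translate directly.

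Conversely, if $A^\dagger$ is provable in $\mathsf L(R)$, then by A.3 it has a derivation without additives. Read $\Box_r$ as $\mathsf{Grd}_r\mathsf{Lin}$. The left rule for $\mathsf{Grd}_r$ is invertible, by cut against $r\odot X;\emptyset\vdash\mathsf{Grd}_rX$. So the three rules of Definition 4 are derivable in $\mathsf{mGL}$, which therefore proves $A^\dagger$. This formula is interderivable with $A$, by induction using
$$\mathsf{Grd}_rJ\dashv\vdash I\qquad\text{and}\qquad\mathsf{Grd}_r(X\boxtimes Y)\dashv\vdash\mathsf{Grd}_rX\otimes\mathsf{Grd}_rY.\qquad∎$$

### A.5 Proof of Lemma 9

(1) We use normalisation by evaluation [3]. Name the entries of a context $\Gamma$ by distinct variables. Write $\Gamma\Vdash t:A$ if $t$ is a well-graded term of type $A$ in these variables, and $\mathrm{use}_x(s)\le r$ for every entry $x:r\odot B$ and every slice $s$ of $t$. This relation is preserved along $\sqsubseteq$, with contraction identifying two variables.

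In A.1, take $E=R$ and let $\mathrm{cl}$ be upward closure, which is admissible. Let $[\![p]\!]$ be the set of $\Gamma$ with $\Gamma\Vdash t:p$ for some normal $t$. For negative $A$, we prove two statements together by induction:

- (a) if $\Gamma\Vdash t:A$ with $t$ neutral, then $\Gamma\in[\![A]\!]$;
- (b) if $\Gamma\in[\![A]\!]$, then $\Gamma\Vdash t:A$ for some normal $t$.

For atoms these hold by definition. For $\&$, use projections in (a) and pairing in (b).

For arrows, including $\multimap$ with $r=1$, membership $\Gamma\in[\![B\to_rC]\!]$ means that $\Gamma+r*\Theta\in[\![C]\!]$ for all $\Theta\in[\![B]\!]$. For (a), such a $\Theta$ has a normal term $u:B$ by (b). Naming $\Theta$ apart from $\Gamma$, we get $\Gamma+r*\Theta\Vdash t\,u:C$, and (a) for $C$ applies. For (b), statement (a) applied to a variable gives $1\odot B\in[\![B]\!]$. So $\Gamma+r\odot B\in[\![C]\!]$. Apply (b) for $C$ and abstract the new variable.

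If $A$ is provable, then $\emptyset\in[\![A]\!]$ by A.1, and (b) gives the required term.

(2) Let $t:A$ be a well-graded normal term of simple type, with free variables among $x_i:A_i$, all of simple type. We show by induction on $t$ that $\mathsf L(R)$ derives
$$\bigl(\Box_{\mathrm{use}_{x_i}(t)}A_i\bigr)_i\vdash A.$$
For an abstraction, approximate the usage of the bound variable to its budget and apply the right rule for $\multimap$. For $x\,t_1\cdots t_n$, promote the derivation for each $t_j$ by the grade of that argument. Apply the left rule for $\multimap$ $n$ times and derelict the type of $x$. Then contract the copies of each variable, weakening where a variable is absent. The resulting grades are the usages in $t$, by distributivity. ∎
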